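\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cU}{{\cal U}}
\newcommand{\cX}{{\cal X}}
\newcommand{\ba}{{\bf a}}
\newcommand{\bc}{{\bf c}}
\newcommand{\bv}{{\bf v}}
\newcommand{\bz}{{\bf z}}
\newcommand{\Sym}{\mathop{\rm Sym}\nolimits}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{definition}[proposition]{Definition}
\newcommand{\pf}{\noindent{\em Proof. }}
\newcommand{\qed}{\hfill$\diamond$\vspace{1.5ex}}

\title{On the fundamental groups of hyperelliptic Lefschetz fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the fundamental groups of hyperelliptic Lefschetz fibrations
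over the sphere. The answer is exact for fibrations with a Weierstrass
section, and holds up to a finite central subgroup in general. There are two
conditions: the group must have an involution inverting a set of generators,
and its invariant second cohomology must satisfy a Hodge index inequality.
In particular $\Z^3$ does not occur, while a single hyperelliptic fibration
can have a fundamental group containing all finitely presented groups.
\end{abstract}

\tableofcontents
\vspace{4ex}

\addcontentsline{toc}{section}{Introduction}
\noindent{\Large\bf Introduction}
\vspace{1.5ex}

\noindent
By a \emph{Lefschetz fibration} we mean a smooth map $q:M\to S^2$ from a
closed oriented four-manifold, with connected fibers, whose critical points
have the form $(z,w)\mapsto zw$ in oriented complex charts. We assume that the
smooth fiber $\Sigma$ has genus $g\ge2$ and that no vanishing cycle is
contractible in $\Sigma$. The fibration is \emph{hyperelliptic} if its
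monodromy commutes with a hyperelliptic involution of $\Sigma$. For $g=2$
this is automatic.

Every finitely presented group is the fundamental group of a symplectic
four-manifold \cite{gompf}, and indeed of a Lefschetz fibration. Explicit
fibrations were given by Amor\'os, Bogomolov, Katzarkov and Pantev
\cite{abkp} and by Korkmaz \cite{korkmaz2}. These constructions have no reason
to respect an involution, and they leave open which groups occur in the
hyperelliptic case. Siebert and Tian showed that a non-trivial hyperelliptic
fibration with only irreducible fibers is simply connected \cite{st}. With
reducible fibers there are the examples of Matsumoto, Cadavid and Korkmaz,
which give surface groups \cite{matsumoto,cadavid,korkmaz1}, and twisted fiber
sums of these, which give for instance $\Z\oplus\Z/n$ \cite{os,korkmaz1}.
The holomorphic case was studied by Xiao \cite{xiao}. We know of no earlier
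general criterion.

This paper gives one. Two obstructions follow quickly from the description of
$M$ as a double cover of a rational surface, and the main work is to show
that they are essentially the only ones. The second obstruction asks for a
class in $H_4$ of the group with a definiteness property. We convert such a
class into a null-bordism of a link in $S^3$, and the null-bordism into a
positive relation in a braid group. The definiteness is what makes the
reducible fibers of this relation positively oriented.


\section{Hyperelliptic fibrations and palindromes}

We use the following result of Siebert and Tian \cite[Theorem~1.2]{st}, see
also \cite{fuller}. If $q:M\to S^2$ is hyperelliptic, then $M$ has an
involution $I$ that restricts to the hyperelliptic involution on the smooth
fibers. Moreover, if $\tilde M$ is the blow-up of $M$ in the nodes of the
reducible fibers, then $\tilde M/I$ is a blow-up of an $S^2$-bundle over $S^2$.

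The fibrations that we construct come from braids. Let $D$ be a disc with
$2g+1$ marked points. Its double cover branched at these points is $\Sigma$
with a disc removed. Write $t_C$ for the right-handed Dehn twist along a
curve $C$ and $\tau_\alpha$ for the right-handed half twist along an arc
$\alpha$ joining two marked points. Then $\tau_\alpha$ lifts to a Dehn twist,
and so does $t_C^2$ if $C$ encloses an odd number of points. The braid
$t_{\partial D}^2$ lifts to the boundary twist. So a factorization of
$t_{\partial D}^{2e}$, $e>0$, into braids $\tau_\alpha$ and $t_C^2$, with $C$
enclosing an odd number of points between $3$ and $2g-1$, defines a
hyperelliptic fibration. It has a section through the Weierstrass point over
$\infty$. We say that the fibrations obtained in this way have a
\emph{Weierstrass section}.

Their fundamental groups are read off as follows. The group $\pi_1(\Sigma)$ is
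the subgroup of words of even length in the orbifold group
\[
  \Pi\ =\ \langle\, y_1,\dots,y_{2g+1}\mid y_i^2=1,\
  (y_1\cdots y_{2g+1})^2=1\,\rangle ,
\]
and $I$ acts by conjugation with $y_1$. The \emph{relator} of $\tau_\alpha$
is the loop around $\alpha$, and the relator of $t_C^2$ is $C^2$. These
represent the vanishing cycles, whose normal closures are $I$-invariant. As
there is a section, $\pi_1(M)$ is $\pi_1(\Sigma)$ modulo the vanishing
cycles. Hence
\begin{equation}\label{pi1}
  \pi_1(M)\ =\ \mbox{even subgroup of }\
  \Pi/\langle\!\langle\,\mbox{relators of the factors}\,\rangle\!\rangle .
\end{equation}

\begin{definition}\rm
A \emph{reversing involution} of a group $G$ is an automorphism $\theta$ that
inverts every element of some finite generating set. We call $\theta$
\emph{Lorentzian} if there is a class $\mu\in H_4(G;\Q)$ such that the
quadratic form
\[
  \xi\ \longmapsto\ \langle\xi\cup\xi,\mu\rangle
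\]
is negative definite on a subspace of codimension at most one of
$H^2(G;\Q)^\theta$.

For a word $w$ in $a_1^{\pm1},\dots,a_n^{\pm1}$ let $\bar w$ be $w$ read
backwards. A finite presentation with generators $a_1,\dots,a_n$ is
\emph{palindromic} if each relation has the form $w=\bar w$, or the form
$p=p'$ with $p,p'$ palindromes, possibly empty. It determines the reversing
involution $a_i\mapsto a_i^{-1}$.
\end{definition}
If $\dim H^2(G;\Q)^\theta\le1$, then $\theta$ is Lorentzian with $\mu=0$.
We can now state the results.

\begin{theorem}\label{exact}
A group is the fundamental group of a hyperelliptic Lefschetz fibration with
a Weierstrass section iff it has a palindromic presentation whose involution
is Lorentzian.
\end{theorem}

\begin{theorem}\label{general}
Let $G$ be a finitely presented group.
\begin{enumerate}
\item
$G$ has a reversing involution iff $G\simeq\pi_1(M)/Z$ for a hyperelliptic
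Lefschetz fibration $M\to S^2$ and an $I$-invariant central subgroup $Z$.
\item
$Z$ can be taken finite iff $G$ has a Lorentzian reversing involution. In this
case one can take $Z\simeq(\Z/2)^k$.
\end{enumerate}
\end{theorem}

It is more convenient to work with $\Gamma=G\rtimes_\theta\Z/2$. If $\theta$
inverts the generators $a_1,\dots,a_n$, then $\Gamma$ is generated by the
involutions $x_0=\theta$ and $x_i=a_ix_0$. The group $G$ consists of the even
words in the $x_i$, and $H^*(\Gamma;\Q)=H^*(G;\Q)^\theta$. In the free
product $\langle x_0,\dots,x_n\mid x_i^2=1\rangle$ we have
$(wx_0)^2=w\bar w^{-1}$ for any word $w$ in the $a_i^{\pm1}$. Thus $wx_0$ is
conjugate to some $x_i$ iff the reduced form of $w$ is a palindrome.
Palindromic presentations of $G$ therefore correspond to presentations of
$\Gamma$ by involutions $x_i$ and relations of the two kinds
\begin{eqnarray*}
  \mbox{(W)}&&x_i=wx_jw^{-1},\quad w\mbox{ any word in }x_0,\dots,x_n,\\
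  \mbox{(S)}&&u^2=1,\quad u\mbox{ a word of odd length in }x_0,\dots,x_n .
\end{eqnarray*}

\noindent
{\em Proof of necessity in Theorems~\ref{exact} and~\ref{general}.}\ \
Take a Weierstrass point of a smooth fiber as base point. The group
$\pi_1(\Sigma)$ surjects onto $\pi_1(M)$, and $I$ inverts its generators
$y_iy_1$. So $I$ induces a reversing involution $\theta$ of $G=\pi_1(M)/Z$.

If $Z$ is finite, then $H^2(G;\Q)=H^2(\pi_1(M);\Q)$ injects into
$H^2(\tilde M;\Q)$. The $\theta$-invariant classes land in
$H^2(\tilde M;\Q)^I=H^2(\tilde M/I;\Q)$. There the intersection form has
signature $(1,k)$ for some $k$, so it is negative definite on a rational
hyperplane. Hence $\theta$ is Lorentzian, with $\mu$ the image of $[\tilde M]$.

Finally, if there is a Weierstrass section, the presentation in (\ref{pi1})
has only relations of kinds (W) and (S).
\qed

The converse occupies the next two sections. Throughout, $\Gamma$ is finitely
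presented and $x_0,\dots,x_n$ are as above.


\section{Coloured braids}

Let $\cX\subset\Gamma$ be the set of conjugates of $x_0,\dots,x_n$. From now on
a \emph{word} $\ba=(a_1,\dots,a_k)$ has letters in $\cX$. It
\emph{colours} a disc with $k$ marked points: it defines a homomorphism
from the fundamental group of the punctured disc to $\Gamma$, sending the
standard meridians to $a_1,\dots,a_k$. Braids act on words by the Hurwitz
moves $(a,b)\mapsto(aba,a)$, and we write $\sim$ for the resulting
equivalence. We say that $\ba$ \emph{divides} $\ba'$ if $\ba\bc\sim\ba'$ for
some word $\bc$.

A word with product $1$ commutes with all words up to $\sim$. For a pair
$(a,a)$ we have in addition
\begin{equation}\label{slide}
  (a,a,b)\ \sim\ (b,a,a)\ \sim\ (b,bab,bab).
\end{equation}
So a pair can be moved to any position, and conjugated by any other letter
present, while all other letters stay unchanged. This device is classical in
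the theory of Hurwitz spaces, cf.\ the appendix of \cite{fv}. Put
\[
  \Omega\ =\ (x_0,x_0,x_1,x_1,\dots,x_n,x_n).
\]

\begin{lemma}\label{divide}
Every word divides a power of $\Omega$.
\end{lemma}
\pf
Following $\ba$ by its reverse gives a word equivalent to
$(a_1,a_1,\dots,a_k,a_k)$. In the presence of a copy of $\Omega$, each of these
pairs can be conjugated to a pair $(x_i,x_i)$ by (\ref{slide}).
\qed

An arc in a coloured disc is \emph{admissible} if the loop around it has
colour $1$. A simple closed curve is \emph{admissible} if it encloses an odd
number $\ge3$ of points, but not all of them, and its colour has square $1$.
The corresponding braids $\tau_\alpha$ and $t_C^2$ are the
\emph{admissible twists}. They preserve the colouring.

The next relation is our source of positivity. For $d=2$ and words of odd
length it lifts to a relation of the type found by Matsumoto, Cadavid and
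Korkmaz \cite{matsumoto,cadavid,korkmaz1}.

\begin{lemma}\label{cyclic}
Let $D$ be coloured by $\bv^d$, $d\ge2$, and let $C_1,\dots,C_d$ be the curves
around the $d$ copies of $\bv$. Then
\[
  t_{\partial D}\ =\ t_{C_1}^d\cdots t_{C_d}^d\cdot P ,
\]
where $P$ is a product of admissible half twists that commutes with
$t_{C_1}^d\cdots t_{C_d}^d$. The relators of these half twists identify the
meridians inside each $C_j$ with those inside $C_1$.

Given an arc $\alpha$ inside $C_1$, we can arrange that one of the arcs in $P$
meets $\alpha$ in exactly one point, a common endpoint.
\end{lemma}
\pf
Let $D_0$ be the unit disc, coloured by $\bv$, with all marked points
$p_1,\dots,p_k$ in a small disc $V_0$ not containing $0$. Pulling back the
colouring under $z\mapsto z^d$ gives the coloured disc $D$, and the $C_j$ are
the preimages of $\partial V_0$.

Join $0$ to the $p_i$ by arcs $\gamma_i$ that are disjoint away from $0$ and
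cross $\partial V_0$ once each. Let $A_i$ be the twist along the curve
around $\gamma_i$. With $0$ as an additional marked point and a suitable
numbering we have the standard relation
$t_{\partial D_0}=t_{\partial V_0}A_1\cdots A_k$. Since $t_{\partial D_0}$ is
central, $t_{\partial V_0}$ commutes with $A_1\cdots A_k$.

Lift this relation to $D$, keeping $\partial D$ fixed, and forget the point $0$.
The lift of $t_{\partial D_0}$ is a $d$-th root of $t_{\partial D}$, and the lift
of $t_{\partial V_0}$ is $t_{C_1}\cdots t_{C_d}$. The lift of $A_i$ rotates the
$d$ preimages of $p_i$ within a neighbourhood of the preimage of $\gamma_i$.
It is thus a product of $d-1$ half twists along a chain of arcs in this
neighbourhood. The colouring is unramified at $0$, so all meridians in the
neighbourhood have the same colour, and the arcs are admissible. Taking
$d$-th powers gives the formula. For the last assertion, choose the $\gamma_i$
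so that one of them meets the image of $\alpha$ only in an endpoint.
\qed

We now fix a word $\bv$ of odd length that contains $\Omega$ as a subword and
whose product has order two. We also fix an odd number $m\ge3$. Let $D$ be
coloured by $\bv^{3m}$, and let $V\subset D$ be the disc around the first $m$
copies of $\bv$. The colouring defines a surjection $\Pi\to\Gamma$.

Let $\cP$ be the monoid of braids generated by the admissible twists and by
$t_{\partial D}^{\pm2}$, and let $\cU=\cP\cap\cP^{-1}$ be its group of
\emph{units}. Both are invariant under conjugation by braids that preserve the
colouring. If a product of elements of $\cP$ is a unit, then so is every factor.

\begin{lemma}\label{units}
The half twist along any admissible arc in $V$ is a unit. So is the twist $t_T$
along the curve $T$ around two consecutive copies of $\bv$ in $V$.
\end{lemma}
\pf
Apply Lemma~\ref{cyclic} to the word $\bv^m$ with $d=3$, and square. This
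writes $t_{\partial D}^2$ as a product of admissible twists, so all half twists
in $P$ are units. If $\alpha\subset V$ is admissible, we may assume that one of
them, $\tau_\beta$, has $\beta$ meeting $\alpha$ in one endpoint. By the braid
relation $\tau_\alpha$ is the conjugate of $\tau_\beta$ by
$\tau_\beta\tau_\alpha$, which preserves the colouring. So $\tau_\alpha\in\cU$.

Next apply the lemma to $\bv$ with $d=3m$, and square. We find that $t_C^2$ is a
unit for the curve $C$ around any copy of $\bv$. By the case $d=2$ of the
lemma, $t_T$ is a product of two such braids and of admissible half twists
in $V$.
\qed

Let $Q$ be the quotient of $\Pi$ by the relators of all admissible twists that
are units. It surjects onto $\Gamma$. As in \cite{abkp,korkmaz2}, the half twists
just found impose many relations on $Q$.

\begin{lemma}\label{Q}
\begin{enumerate}
\item
$Q$ is generated by involutions $\hat x_i$ lifting the $x_i$, and these satisfy
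every relation of kind {\rm (W)} that holds in $\Gamma$. A meridian of colour
$x_i$ equals $\hat x_i$ in $Q$.
\item
The kernel $Z$ of $Q\to\Gamma$ is central and finitely generated.
\item
The even subgroup of $Q$ is the fundamental group of a hyperelliptic Lefschetz
fibration with a Weierstrass section.
\end{enumerate}
\end{lemma}
\pf
(1) By Lemma~\ref{cyclic} with $d=3$, every meridian is conjugate in $Q$ to one
in $V$, and the meridians in $V$ generate $Q$. Choose a geometric basis of $V$
whose word has the form $\Omega^2\bc$, and follow its image in $Q$ under Hurwitz
moves. By Lemma~\ref{units}, adjacent entries of equal colour are always equal
in $Q$. So the pairs in $\Omega^2$ are pairs in $Q$ too, and (\ref{slide})
applies to them in $Q$.

Let $\hat x_i$ be the entry of colour $x_i$ in the first copy of $\Omega$. Moving
the pairs of the second copy next to these shows that they have the same
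entries. Take the pair $(\hat x_j,\hat x_j)$ from the second copy, conjugate
it by a word $w$ in the $\hat x_i$, and move it next to any other entry of colour
$wx_jw^{-1}$. That entry must equal $\hat w\hat x_j\hat w^{-1}$. Hence the
$\hat x_i$ generate $Q$ and satisfy all valid relations (W). Every meridian is
conjugate to some $\hat x_j$, so by (W) its image in $Q$ depends only on its
colour.

(2) If $w=1$ in $\Gamma$, then $x_i=wx_iw^{-1}$ is a valid relation (W), so
$\hat w$ is central. Since $\Gamma$ is finitely presented, $Z$ is the normal
closure of a finite set, and is therefore finitely generated.

(3) By (2) the group $Q$ is finitely presented. So it is already the quotient of
$\Pi$ by the relators of finitely many admissible twists that are units. Each of
these is a factor in a factorization of some $t_{\partial D}^{2e}$ into
admissible twists, and $e>0$ by the exponent sum. All factors of such a
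factorization are units. Concatenate these factorizations and apply (\ref{pi1}).
\qed

Central extensions defined by relations of kind (W) are familiar from knot
theory, cf.\ \cite{simon}. To shrink $Z$ we have to impose relations of kind
(S), and this is where the Lorentzian condition enters.


\section{Relations from the fourth homology}

\begin{proposition}\label{squares}
Assume that $\theta$ is Lorentzian. Let $u_1,\dots,u_s$ be words of odd length in
$x_0,\dots,x_n$ with $u_j^2=1$ in $\Gamma$. Then $\bv$ and $m$ can be chosen such
that $\hat u_j^2=1$ in $Q$ for all $j$.
\end{proposition}

The proof needs two lemmas. A \emph{coloured braid} is a word $\ba$ together
with a braid $\beta$ that fixes it. Its closure is an oriented link
$L\subset S^3$ with a homomorphism $\pi_1(S^3\setminus L)\to\Gamma$. We say that
$L$ \emph{bounds} if it is the boundary of an oriented surface $F\subset B^4$ such
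that the homomorphism extends to $\pi_1(B^4\setminus F)$ and sends all meridians
of $F$ into $\cX$. We call $(\ba,\beta)$ \emph{null} if there is a word $\bc$ such
that $\beta$, regarded as a braid in the disc coloured by $\ba\bc$, is a product
of admissible half twists and their inverses.

\begin{lemma}\label{null}
A coloured braid whose closure bounds is null.
\end{lemma}
\pf
Removing a small ball around a point of $F$ gives a cobordism in
$S^3\times[0,1]$ between $L$ and the closed braid on one strand. By a theorem of
Hughes \cite[Theorem~1]{hughes}, an oriented cobordism between closed braids is
isotopic, relative to its boundary, to one whose regular levels are closed
braids. Consecutive levels then differ by
\begin{itemize}
\item conjugation,
\item adding or deleting a strand that stays fixed, or
\item adding or deleting a crossing, by a saddle.
\end{itemize}
The isotopy carries the homomorphism along, so all these braids are coloured.

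Each move and its inverse preserves the property of being null. For conjugation
this is clear. For a fixed strand of colour $a$ it follows from
$\bc\,(a)\sim(a)\,\bc'$, valid for a suitable $\bc'$. At a saddle the two strands
have the same colour, so the braid changes by an admissible half twist or its
inverse. Since the braid on one strand is null, so is $(\ba,\beta)$.
\qed

If $\ba$ has product $1$, the full twist fixes $\ba$. Write $L_+(\ba)$ and
$L_-(\ba)$ for the coloured closures of the full twist and of its inverse. Call a
word \emph{odd} if it has odd length at least $3$ and its product has order two.

\begin{lemma}\label{bounds}
Under the assumptions of Proposition~\ref{squares} there are odd words
$\bv,\bv_1,\dots,\bv_r$ with the following properties. The word $\bv$ contains
$\Omega$, each $u_j\Omega$ occurs among the $\bv_l$, and a split union of
\[
  L_+(\bv_1^2),\ \dots,\ L_+(\bv_r^2)
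\]
with some copies of $L_-(\bv^2)$ and of the links $L_-(x_i,x_i)$ bounds.
\end{lemma}
\pf
Let $A$ be obtained from $B\Gamma$ by attaching a $2$-cell along each of the loops
$x_0,\dots,x_n$. This is a simple variant of the classifying spaces for coloured
links and Hurwitz spaces in \cite{frs,evw}. It is simply connected.

Consider a map $S^2\to A$ transverse to the centres of the new cells. If all
preimages of the centres are positive, their complement is coloured by a word of
product $1$. We then say that this word \emph{represents} the class of the map in
$\pi_2(A)$. Every word of product $1$ represents at least one class, equivalent
words represent the same classes, and a concatenation represents the sum.

Fix a class $s_i$ represented by $(x_i,x_i)$, and put $\omega=\sum_is_i$. As
$H_1(\Gamma;\Q)=0$, we have
\[
  E\ :=\ \pi_2(A)\otimes\Q\ =\ H_2(A;\Q)\ =\
  H_2(\Gamma;\Q)\oplus\Q s_0\oplus\dots\oplus\Q s_n ,
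\]
a space of finite dimension. The sphere $s_i$ is the union of the $i$-th cell and
a disc with one positive point. Substituting this disc for a neighbourhood of a
negative point of the $i$-th cell makes that point positive and adds $s_i$ to the
class. Hence
\begin{equation}\label{positive}
  \mbox{for every $\alpha\in\pi_2(A)$, the class $\alpha+j\omega$ is represented
  for all large $j$.}
\end{equation}

We regard $\Sym^2E$ as the space of quadratic forms on $H^2(A;\Q)$. Let
$\chi\in\Sym^2H_2(\Gamma;\Q)\subset\Sym^2E$ be the form
$\xi\mapsto\langle\xi\cup\xi,\mu\rangle$. By assumption there is a class
$\varphi\in H_2(\Gamma;\Q)$, possibly zero, such that $\chi$ is negative definite
on the annihilator of $\varphi$ in $H^2(\Gamma;\Q)$. After scaling, $\varphi$ comes
from $\pi_2(A)$. Choose $j$ so large that $\alpha=\varphi+j\omega$ is represented
by a word $\bz$ ending in $\Omega$, and put $\bv=(x_0)\bz$. Then
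$\bv^2\sim(x_0,x_0)\bz^2$ represents
\[
  \kappa\ =\ s_0+2\alpha .
\]
Let $\rho_j$ be a class represented by $(u_j\Omega)^2$.

The form $\kappa^2+\sum_is_i^2$ is positive semidefinite. Its kernel consists of
the classes that vanish on $\varphi$ and on all $s_i$, and there $-\chi$ is
positive definite. So for a large rational $\lambda$, and then for a small
rational $\varepsilon>0$, the form
\[
  R\ =\ \lambda\Big(\kappa^2+\sum_is_i^2\Big)-\chi-\varepsilon\sum_j\rho_j^2
\]
is positive definite. Diagonalize it as $R=\sum_lc_le_l^2$, with rational $c_l>0$
and $e_l\in\pi_2(A)$. For odd $N$ put
\[
  \kappa_l^\pm\ =\ N\kappa\pm2e_l\ =\
  s_0+2\Big(N\alpha+\frac{N-1}{2}\,s_0\pm e_l\Big).
\]
For large $N$ the class in parentheses is represented by a non-empty word
$\bz_l^\pm$, by (\ref{positive}). Thus $\kappa_l^\pm$ is represented by the square
of the odd word $(x_0)\bz_l^\pm$. With $\lambda'=\lambda+\frac14N^2\sum_lc_l$ we
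obtain
\begin{equation}\label{identity}
  \sum_l\frac{c_l}{8}\big((\kappa_l^+)^2+(\kappa_l^-)^2\big)
  +\varepsilon\sum_j\rho_j^2-\lambda'\kappa^2-\lambda\sum_is_i^2\ =\ -\chi .
\end{equation}

Since $A$ is simply connected, Whitehead's exact sequence \cite{whitehead} gives
\[
  H_4(A;\Q)\ \longrightarrow\ \Sym^2E\ \longrightarrow\ \pi_3(A)\otimes\Q .
\]
Here the first map sends a class to its cup square form, and the second sends
$\alpha^2$ to the composition $\alpha\circ\eta$ with the Hopf map. Thus $\chi$
maps to zero. A positive multiple of (\ref{identity}) therefore gives a relation in
$\pi_3(A)$ with integer coefficients. The coefficients of
$\kappa_l^\pm\circ\eta$ and $\rho_j\circ\eta$ are positive, and those of
$\kappa\circ\eta$ and $s_i\circ\eta$ are negative.

If $\ba$ represents $\alpha$, the preimage of the centres under $\alpha\circ\eta$
is a union of Hopf fibers, which is the coloured link $L_+(\ba)$. The negative of
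this class gives $L_-(\ba)$, and sums give split unions. Choose a null-homotopy
$B^4\to A$ for our relation, transverse to the centres. The preimage of the
centres is the required surface. The $\bv_l$ are the words $(x_0)\bz_l^\pm$ and
$u_j\Omega$, repeated according to their coefficients.
\qed

\noindent
{\em Proof of Proposition~\ref{squares}.}\ \
Take $\bv,\bv_1,\dots,\bv_r$ from Lemma~\ref{bounds}. The link in that lemma is the
closure of a braid $\beta$ on a word $\bv^{2h}\ba$, where $\ba$ is the
concatenation of the $\bv_l^2$ and of some pairs $(x_i,x_i)$. The braid is a
product of twists along disjoint curves,
\[
  \beta\ =\ t_{T_1}\cdots t_{T_r}\cdot\beta' .
\]
Here $T_l$ encloses $\bv_l^2$, and $\beta'$ consists of the inverse twists around
the $h$ copies of $\bv^2$ and around the pairs. By Lemma~\ref{null} there is a
word $\bc$ such that $\beta$ is a product of admissible half twists and their
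inverses in the disc coloured by $\bv^{2h}\ba\bc$.

The word $\Omega^k$ divides $\bv^k$. So by Lemma~\ref{divide}, $\ba\bc$ divides
$\bv^{m-2h}$ for some odd $m\ge3$. For this $m$ we may view the disc coloured by
$\bv^{2h}\ba\bc$ as a subdisc of $V$, with the first $2h$ copies of $\bv$ in their
standard position. Now $\beta$ and $\beta'$ are units by Lemma~\ref{units}. Hence
$t_{T_1}\cdots t_{T_r}$ is a unit.

By Lemma~\ref{cyclic} with $d=2$, each $t_{T_l}$ is a product of admissible twists.
One of them is $t_{C_l}^2$, where $C_l$ encloses one copy of $\bv_l$. So all
$t_{C_l}^2$ are units, and $C_l^2=1$ in $Q$. If $\bv_l=u_j\Omega$, then $C_l$
represents $\hat u_j$ by Lemma~\ref{Q},(1).
\qed

\noindent
{\em Proof of sufficiency in Theorems~\ref{exact} and~\ref{general}.}\ \
Let $\theta$ be a reversing involution of $G$. Apply Lemma~\ref{Q} with
$\bv=(x_0)\Omega$ and $m=3$. The subgroup $Z$ is even and central in $Q$, hence
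fixed by $I$, and $\pi_1(M)/Z=G$. This proves Theorem~\ref{general},(1).

Assume now that $\theta$ is Lorentzian. Present $\Gamma$ by the involutions $x_i$
and relators $z_1,\dots,z_s$, which have even length. Apply
Proposition~\ref{squares} to $u_j=x_0z_j$. The $\hat z_j$ are central and generate
$Z$, and $\hat z_j^2=\hat u_j^2=1$. So $Z\simeq(\Z/2)^k$, which proves
Theorem~\ref{general},(2).

Finally, suppose that $\Gamma$ is presented by relations of kinds (W) and (S).
The former hold in $Q$ by Lemma~\ref{Q}, and the latter can be imposed by
Proposition~\ref{squares}. Then $Z=1$, which proves Theorem~\ref{exact}.
\qed


\section{Some classes of groups}

Let us say that a group \emph{occurs} if it is the fundamental group of a
hyperelliptic Lefschetz fibration, with no condition on sections. For several
classes of groups the theorems decide exactly which members occur.

\begin{corollary}\label{cup}
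If $G$ occurs, the cup product $\Lambda^2H^1(G;\Q)\to H^2(G;\Q)$ has rank at most
one.
\end{corollary}
\pf
A reversing involution acts by $-1$ on $H^1$, hence trivially on the image of the
cup product. Two independent classes $\alpha\beta$ and $\alpha\gamma$ would span
a plane on which all products vanish. This is impossible for a Lorentzian
involution, so $\dim\alpha H^1\le1$ for every $\alpha$. Suppose that
$\alpha\beta$ and $\gamma\delta$ are independent. Then $\alpha\delta$ and
$\gamma\beta$ are multiples of both, hence zero. But now $(\alpha+\gamma)H^1$
contains both classes, a contradiction.
\qed

\begin{corollary}
\begin{enumerate}
\item A finitely generated abelian group occurs iff its rank is at most two.
\item A right-angled Artin group occurs iff its graph has at most one edge.
In particular all free groups of finite rank occur.
\item All braid groups occur.
\item A finite group of odd order occurs iff it has a reversing involution.
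\end{enumerate}
\end{corollary}
\pf
The relations $ab=ba$, $a^k=1$ and $aba=bab$ are palindromic. The groups said to
occur in (1)--(3) all have $\dim H^2(G;\Q)\le1$, so Theorem~\ref{exact} applies to
them. The remaining groups in (1) and (2) are excluded by Corollary~\ref{cup}.

In (4) any reversing involution is Lorentzian. The proof of
Theorem~\ref{general} gives $Q$ with even subgroup $G\times Z$, where $Z$ is a
central $2$-group. The factor $G$ is normal in $Q$, and $Q/G$ is abelian. By
Sylow's theorem the $x_i$ are conjugate in $\Gamma$, so by (W) the $\hat x_i$ are
conjugate in $Q$. Hence $Q/G$ has order two and $Z=1$.
\qed

For example, the non-abelian group of order $21$ does not occur, since its
automorphisms act trivially on its abelianization $\Z/3$. On the other hand, the
obstructions do not restrict subgroups at all.

\begin{corollary}
There is a hyperelliptic Lefschetz fibration whose fundamental group contains
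every finitely presented group. In particular, the word problem in this group is
unsolvable.
\end{corollary}
\pf
Higman constructed a finitely presented group containing all finitely presented
groups \cite{higman}, and by \cite{bdm} it embeds in a finitely presented acyclic
group $H$. For each element $h$ of a finite generating set of $H$, amalgamate
along $\langle h\rangle$ a dihedral group with rotation subgroup
$\langle h\rangle$. This embeds $H$ in a finitely presented group $G$ generated by
finitely many involutions, and the identity is a reversing involution of $G$. By
Theorem~\ref{general},(1) some central extension of $G$ occurs. It splits over
$H$, because $H$ is acyclic.
\qed

\begin{remark}\rm
Two questions are not answered here. Without a Weierstrass section,
Theorem~\ref{general} determines the groups only up to a finite central subgroup,
and we do not know exactly when this subgroup can be avoided. Moreover, the genus
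of our fibrations depends on the group and is in general large. The construction
says nothing about which groups occur in genus two.
\qed
\end{remark}


\end{document}
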